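\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The shielding law for Faraday cages]{The shielding law for three-dimensional electromagnetic Faraday cages}
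\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of a time-harmonic electromagnetic wave enters a Faraday cage. The cage is an arbitrary shape-regular mesh of perfectly conducting wires, with mesh size $h$ and wire radius $a\ll h$, on a smooth closed surface. Away from the eigenfrequencies of the cavity, and for small $\delta=\frac{h}{2\pi}\ln\frac ha$, we prove that the largest interior field produced by a unit plane wave is bounded above and below by multiples of $\delta$. We identify the leading term of this field through a local boundary condition of Kontorovich type, and we compute its coefficients for locally periodic meshes. Near a simple eigenfrequency we locate the resonance of the cage. Barring an explicit degeneracy, its width has order $\delta^2$ and the cage amplifies by a factor of order $1/\delta$.
\end{abstract}

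\maketitle

\section{Introduction}

A closed mesh of conducting wire keeps out most of an electromagnetic field. Microwave ovens and screened rooms rely on this effect. The basic design question is how the field that does get in depends on the mesh size $h$, the wire radius $a$ and the pattern of the mesh. Engineers answer it with averaged boundary conditions that go back to Kontorovich~\cite{K39,K63}.

For scalar fields there is a substantial theory. Dirichlet problems outside many thin obstacles were homogenized by Marchenko and Khruslov~\cite{MK}, Rauch and Taylor~\cite{RT}, and Cioranescu and Murat~\cite{CM}. Chapman, Hewett and Trefethen~\cite{CHT} asked how strong the shielding actually is. For a planar ring of $n$ wires of radius $r$ they showed that it is weak: the interior electrostatic field scales like $|\ln r|/n$. They mention electromagnetic waves and three-dimensional cages as extensions. Hewett and Hewitt~\cite{HH} treated the planar Helmholtz equation by formal asymptotics, and found that a cage amplifies the incident wave near the eigenfrequencies of the cavity.

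In three dimensions one has to solve the Maxwell system. If the wires occupy a set $W$ close to a closed surface $\Gamma=\partial D$, the electric field satisfies
\begin{equation}\label{eq:intro:maxwell}
\curl\curl E-k^2E=0\quad\text{outside }\overline W,\qquad E=0\quad\text{in }W .
\end{equation}
An averaged model replaces the wires by a current $J=\nu\times[\curl E]$ on $\Gamma$, where $\nu$ is the outer normal and $[\cdot]$ is the exterior minus the interior trace. It relates $J$ to the tangential field by
\begin{equation}\label{eq:kont}
E_T=-\delta\bigl(\sL J+k^{-2}\nabla_\Gamma(\sP\dv_\Gamma J)\bigr),\qquad \delta=\frac h{2\pi}\ln\frac ha .
\end{equation}
Up to a constant inside the logarithm, Kontorovich's condition for a flat square mesh is the case $\sL=1$, $\sP=1/2$.

The closest mathematical work concerns flat periodic layers and their limits as $h\to0$. Delourme and Hewett~\cite{DH} found that, for $a$ proportional to $h$, a mesh becomes a perfect reflector, whereas parallel wires and isolated obstacles do not. Schweizer and Wiedemann~\cite{SW25} obtained transmission, reflection and polarization limits for general inclusions, including thin wires. Very recently they derived the analogue of~\eqref{eq:kont} for parallel wires in the scaling where $\delta$ is constant, assuming that the fields are bounded in $L^2$~\cite{SW26}. For related homogenization results on wire arrays and dense grids see~\cite{BF,Kh}. Constant $\delta$ requires exponentially thin wires. A cage that shields has $\delta\ll1$, so the limit field inside is zero and the quantity of interest is the next term. To our knowledge, neither this term nor its order has been established for a closed cage and the Maxwell system.

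Here we treat meshes with junctions on any smooth connected closed surface. We assume neither periodicity nor an a-priori bound on the fields, and we prove the following.
\begin{itemize}
\item Suppose that $k^2$ is not an eigenvalue of the cavity $D$. For every shape-regular cage with $a/h$ and $\delta$ small, and every fixed ball $B\Subset D$,
\[
c\,h\ln\frac ha\;\le\;\sup_{\text{unit plane waves}}\|E\|_{L^\infty(B)}\;\le\;C\,h\ln\frac ha
\]
(Proposition~\ref{prop:law}).
\item Every sequence of such cages with $a/h\to0$ and $\delta$ bounded has a subsequence with local coefficients $\sL$, $\sP$, independent of the frequency and of the incident wave. For locally periodic meshes, $\sL^{-1}$ is the effective conductivity of the mesh regarded as a resistor network, and $\sP^{-1}$ is its length density (Section~\ref{sec:coeff}).
\item If $\delta\to0$, then $E=E^0+\delta E^1+o(\delta)$ away from $\Gamma$. Here $E^0$ is the field for a solid shell, and $\delta E^1$ has the boundary values~\eqref{eq:kont}, with $J$ the current on the shell (Proposition~\ref{prop:leak}). If $\delta$ has a positive limit, the fields converge to the solution of~\eqref{eq:kont} (Proposition~\ref{prop:critical}).
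\item A simple cavity eigenvalue turns into a resonance with a shift $O(\delta)$ and a width $O(\delta^2)$. We give both constants and the interior field across the resonance (Proposition~\ref{prop:res}).
\end{itemize}

Several of the techniques have precedents. Logarithmic trace inequalities for thin inclusions appear in K\"oppl et al.~\cite{KVWZ} and Masri et al.~\cite{MZKR}. The latter paper combines such an inequality with a radius-uniform extension operator and a dual problem to bound the error of a 3D-1D model. We use the same three tools, but we need the sharp trace constant, uniformly over about $h^{-2}$ junctions. The logarithmic cut-offs are those of~\cite{CM}, and our correctors are recovery sequences in the sense of $\Gamma$-convergence~\cite{DM}. Stability uses the sign flip familiar from boundary element methods~\cite{BH}, and resonances are treated with a Grushin problem~\cite{SZ}. The step that makes these arguments work on an arbitrary mesh is Lemma~\ref{lem:lift}: a weakly vanishing charge on the wires is the divergence of a strongly vanishing current on the wires.

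Sections~\ref{sec:notation} and~\ref{sec:scattering} set up the problem, Section~\ref{sec:ineq} collects the inequalities, and Section~\ref{sec:conclusion} lists what remains open.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Function spaces and pairings}

Let $D\subset\R^3$ be a bounded domain with connected $C^\infty$ boundary $\Gamma$, and let $D_+=\R^3\setminus\overline D$. Near $\Gamma$ we write $d$ for the signed distance, positive in $D_+$, and $\Pi$ for the nearest-point projection onto $\Gamma$. We fix $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$.

The norms of $H^s(\R^3)$ and $L^2(\Gamma)$ are $\|\cdot\|_s$ and $\|\cdot\|_\Gamma$, for scalars and vectors alike. We use the standard estimates
\begin{equation}\label{eq:stdtrace}
\|v\|_\Gamma^2\le C\|v\|_0\|v\|_1,\qquad \int_{|d|\le2h}|v|^2\le Ch\|v\|_1^2 .
\end{equation}
All pairings are bilinear. In particular $(f,g)_{-1}=\pair f{(1-\Delta)^{-1}g}$ and $\|f\|_{-1}^2=(f,\bar f)_{-1}$. The space of \emph{currents} is
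\[
X=\{J\in H^{-1}(\R^3)^3:\dv J\in H^{-1}(\R^3)\},\qquad (J,K)_X=(J,K)_{-1}+(\dv J,\dv K)_{-1}.
\]
Functions on $\Gamma$ are regarded as distributions by means of the surface measure. Then
\[
V=\{J\in L^2(\Gamma)^3: J\cdot\nu=0,\ \dv_\Gamma J\in L^2(\Gamma)\}
\]
embeds in $X$, with $\dv J=\dv_\Gamma J$. Smooth fields are dense in $V$. If $Y\in X$ has compact support and $E=A+\nabla\varphi$ with $A,\varphi\in H^1_{\rm loc}$, we set
\[
\pair YE=\pair YA-\pair{\dv Y}\varphi .
\]
Mollifying $Y$ shows that this number depends only on the values of $E$ near the support of $Y$. The tangential trace $E_T$ vanishes if and only if $\pair KE=0$ for all $K\in V$.

\subsection{The geometry of the cage}\label{sec:geometry}

A \emph{mesh} $\Lambda$ is a finite graph in $\R^3$ whose edges are closed line segments. The \emph{cage} with wire radius $a<h$ is $W=\{x:\dist(x,\Lambda)<a\}$. We fix $\kappa\in(0,1)$ and impose the following on all cages.

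\begin{assumption}[Shape regularity]\label{ass:mesh}\leavevmode
\begin{itemize}
\item Every edge has length in $[\kappa h,h]$. Two edges either have distance at least $\kappa h$, or share an endpoint and form an angle of at least $\kappa$.
\item The Hausdorff distance between $\Lambda$ and $\Gamma$ is at most $h$.
\item Any $y,z\in\Lambda$ are joined in $\Lambda$ by a path of length at most $\kappa^{-1}(|y-z|+h)$.
\end{itemize}
\end{assumption}

Such meshes exist on every $\Gamma$: subdivide a smooth triangulation uniformly and replace its arcs by chords. A sequence of cages is called \emph{thin} if
\[
a/h\to0\qquad\text{and}\qquad\delta=\frac h{2\pi}\ln\frac ha\to\delta_0\in[0,\infty).
\]
Then $h\to0$ and $h/\delta\to0$. We always work along a thin sequence with the index $n$ large, and we omit $n$ from $h,a,\delta,\Lambda,W$. Constants $c,C>0$ do not depend on $n$.

We orient the edges, and write $\tau$ for the unit tangent and $s$ for arc length. Let $\mu$ be $h$ times the length measure on $\Lambda$, and let $\|\cdot\|_\Lambda$ be the norm of $L^2(\mu)$. If $y,z$ lie on two edges with a common vertex $v$, then
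\begin{equation}\label{eq:angle}
|y-z|\ge(|y-v|+|z-v|)\sin(\kappa/2).
\end{equation}
So a vertex has distance at least $ch$ from every edge that does not contain it. Degrees are bounded, and a ball of radius $Rh$ meets at most $C_R$ edges. Hence there are at most $Ch^{-2}$ edges, and for $x\in\Gamma$
\begin{equation}\label{eq:density}
\mu(B(x,Rh))\le C_Rh^2,\qquad\mu(\overline B(x,2h))\ge\kappa h^2,\qquad c\le\mu(\Lambda)\le C .
\end{equation}
Note also that $\overline W\subset\{|d|\le2h\}$.

Every $y\in\Lambda$ has a \emph{patch} $P_y$ that is star-shaped with respect to a ball of radius $a$ and satisfies
\begin{equation}\label{eq:patch}
W\cap B(y,3a)\subset P_y\subset W\cap B(y,Ca).
\end{equation}
Indeed, if $B(y,4a)$ meets only one edge, the set on the left is convex and contains $B(y,a)$. Otherwise~\eqref{eq:angle} gives a vertex $v$ with $|y-v|\le C_1a$. Then $P_y=W\cap B(v,(C_1+3)a)$ is a union of convex sets that all contain $B(v,a)$.

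In particular $W$ is a connected Lipschitz domain. Let $X_W\subset X$ and $H^{-1}_W\subset H^{-1}(\R^3)$ be the closed subspaces of distributions supported in $\overline W$. By localization, inward translation and mollification, smooth functions with compact support in $W$ are dense in both.

\section{Scattering by a wire cage and by a solid shell}\label{sec:scattering}

\subsection{A weak formulation in terms of currents}

An \emph{incident field} $E^i$ is a smooth field on $\R^3$ with $\curl\curl E^i=k^2E^i$ near $\overline D$, where $k>0$. The \emph{unit plane waves} are $pe^{ik\theta\cdot x}$ with orthogonal unit vectors $p,\theta\in\R^3$. The cage problem asks for $E=E^i+E^s$ such that $E=0$ in $W$, and such that $E^s\in H_{\rm loc}(\curl;\R^3)$ solves the differential equation in~\eqref{eq:intro:maxwell} and is radiating in the sense of Silver and M\"uller.

Put $G_k=e^{ik|x|}/(4\pi|x|)$. For compactly supported currents define
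\begin{gather*}
\G_kJ=G_k*J+k^{-2}\nabla G_k*\dv J,\\
b_k(J,K)=\pair K{\G_kJ}=\pair K{G_k*J}-k^{-2}\pair{\dv K}{G_k*\dv J}.
\end{gather*}
The field $\G_kJ$ is the unique radiating solution of $(\curl\curl-k^2)U=J$. Thus $E^s=\G_kJ$ with $J\in X_W$. By the density statement above, the cage problem is equivalent to
\begin{equation}\label{eq:efie}
J\in X_W,\qquad b_k(J,Y)=-\pair Y{E^i}\quad\forall\,Y\in X_W .
\end{equation}

On currents supported in a fixed ball, $b_k$ is bounded, symmetric and holomorphic in $k\in\C\setminus\{0\}$. A \emph{resonance} is a value of $k$ for which the homogeneous problem~\eqref{eq:efie} has a nonzero solution. Convolution with $G_k-G_i$ maps compactly supported elements of $H^{-1}$ to $H^3_{\rm loc}$. Therefore
\begin{equation}\label{eq:principal}
b_{k_n}(J_n,K_n)=(J_n,K_n)_{-1}-k^{-2}(\dv J_n,\dv K_n)_{-1}+o(1)
\end{equation}
if $k_n\to k\ne0$, $J_n\rightharpoonup0$ in $X$, $K_n$ is bounded, and all supports lie in a fixed ball.

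For $k>0$, the far field $U^\infty$ of $U=\G_kJ$ satisfies
\begin{equation}\label{eq:optical}
4\pi\,p\cdot U^\infty(\theta)=\pair J{pe^{-ik\theta\cdot x}}\quad(p\perp\theta),\qquad
\im b_k(J,\bar J)=k\|U^\infty\|_{L^2(S^2)}^2 .
\end{equation}
The second identity follows from $\im G_k(x)=\frac k{16\pi^2}\int_{S^2}e^{ik\theta\cdot x}\dd\theta$.

\subsection{Well-posedness of the shell problem}

We use the following classical facts~\cite{CK,Monk,Ned}. For $k>0$ the exterior Maxwell problem with prescribed tangential trace has a unique radiating solution, which depends continuously on $k$ and the data. A radiating solution with zero far field vanishes in $D_+$ (Rellich's lemma). The operator $\curl\curl-k^2$ from $H_0(\curl;D)$ to its dual is Fredholm of index zero. On either side of $\Gamma$, solutions with smooth data are smooth up to $\Gamma$, with the corresponding estimates.

To include eigenfrequencies we allow one auxiliary source. Let $N=\{0\}$, or $N=\C g$ with a real $g\in C_c^\infty(D)^3$. For $k>0$ we call $(k,N)$ \emph{admissible} if $U=0$ is the only $U\in H_0(\curl;D)$ that is $L^2$-orthogonal to $N$ and satisfies $(\curl\curl-k^2)U\in N$. This is an open condition on $k$. For $N=\{0\}$ it says that $k^2$ is not an eigenvalue of the cavity, and we then call $k$ \emph{nonresonant}.

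\begin{lemma}[Shell problem]\label{lem:shell}
Let $(k,N)$ be admissible and $F\in C^\infty(\R^3)^3$.
\begin{enumerate}
\item[(i)] There is a unique $J^0=J^0(k,F)\in V\oplus N$ such that $E^0=F+\G_kJ^0$ satisfies $\pair K{E^0}=0$ for all $K\in V\oplus N$. It depends continuously on $(k,F)$.
\item[(ii)] Let $Y$ be the sum of a current supported in $\Gamma$ and an element of $N$. If $b_k(Y,K)=0$ for all $K\in V\oplus N$, then $Y=0$.
\item[(iii)] Let $Y$ be the sum of a current supported in $\{|d|\le2h\}$ and an element of $N$. Then $|\pair Y{E^0}|\le C\sqrt h\,\|Y\|_X$, with $C$ locally uniform in $(k,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii), $\G_kY$ has zero tangential trace and is orthogonal to $N$. It vanishes in $D_+$ by exterior uniqueness and in $D$ by admissibility, so $Y=0$. This also gives uniqueness in (i).

For existence, let $E^s$ solve the exterior problem with $E^s_T=-F_T$. In $D$ impose the same trace, together with $(\curl\curl-k^2)E^s\in N$ and $F+E^s\perp N$. This bordered problem is injective and has index zero, so it is uniquely solvable. Then $J^0=(\curl\curl-k^2)E^s$ is the sum of $\nu\times[\curl E^s]$ and an element of $N$. The field $E^s$ is smooth up to $\Gamma$ from both sides, and depends continuously on $(k,F)$ with all derivatives.

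For (iii), put $\varphi=d\,(E^0\cdot\nabla d)$ and $A=E^0-\nabla\varphi$ near $\Gamma$. Both are smooth on each side and vanish on $\Gamma$, so they are Lipschitz and of size $O(|d|)$. Hence $\zeta(d/3h)A$ and $\zeta(d/3h)\varphi$ have $H^1$ norms at most $C\sqrt h$. The component of $Y$ in $N$ does not contribute.
\end{proof}

If $F$ is an incident field, then $E^0=0$ in $D$, and $J^0\in V$ is the usual current on a solid conductor.

\section{Inequalities for Sobolev spaces over dense wire networks}\label{sec:ineq}

The cage has about $h^{-2}$ edges and junctions, and we need estimates that are uniform in their number. In Sections~\ref{sec:ineq} and~\ref{sec:coeff} all functions are real. The results extend to complex functions by linearity.

\subsection{Trace, extension and cut-off estimates}

Let $\eta_r$ be the indicator function of $B(0,r)$ divided by its volume, and let $M_rv=\eta_r*v$. On $\Lambda$, the average $M_av$ depends only on $v|_W$.

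\begin{lemma}[Sharp trace inequality]\label{lem:trace}
For $v\in H^1(\R^3)$,
\[
\|M_av-M_hv\|_\Lambda^2\le(\delta+Ch)\|\nabla v\|_0^2,\qquad\|M_av\|_\Lambda\le C\|v\|_1 .
\]
\end{lemma}

\begin{proof}
Let $m\in L^2(\mu)$ and $f=(\eta_a-\eta_h)*(m\mu)$. Then
\[
\Bigl|\int m\,(M_av-M_hv)\dd\mu\Bigr|^2=|\pair fv|^2\le\pair f{G_0*f}\,\|\nabla v\|_0^2,
\]
and $\pair f{G_0*f}=h^2\iint\mathcal N(y-z)m(y)m(z)\dd s_y\dd s_z$ with $\mathcal N=G_0*(\eta_a-\eta_h)*(\eta_a-\eta_h)$. By Newton's theorem $G_0*\eta_r\le\min\{G_0,1/r\}$, and $G_0*\eta_r=G_0$ outside $B(0,r)$. So $\mathcal N$ vanishes outside $B(0,2h)$, and $|\mathcal N|\le\min\{G_0,1/a\}+C/h$.

We split the double integral into pairs of edges and bound each piece as a form on $L^2(\mathrm ds)$. For an edge paired with itself, Young's inequality gives the bound $\frac1{2\pi}\ln\frac ha+C$. For adjacent edges, \eqref{eq:angle} bounds the kernel by $C/(s+s')$, where $s,s'$ are the distances to the common vertex. Hilbert's inequality then gives the bound $C$. For all other pairs $|\mathcal N|\le C/h$, which again gives $C$. Each edge interacts with boundedly many others. Thus $\pair f{G_0*f}\le(\delta+Ch)\|m\|_\Lambda^2$, which proves the first estimate.

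The second follows from $\|M_hv\|_\Lambda^2\le Ch^{-1}\int_{|d|\le2h}v^2$ and~\eqref{eq:stdtrace}.
\end{proof}

For $\phi\in C^1(\R^3)$ and $x\in\Gamma$, let $\phi^*(x)$ be the supremum of $|\phi|+|\nabla\phi|$ over $B(x,C_0h)$, where $C_0$ is a sufficiently large constant. We say that $m\in L^2(\mu)$ \emph{matches} $q\in L^2(\Gamma)$ with constant $C_*$ if
\[
\Bigl|\int m\phi\dd\mu-\int_\Gamma q\phi\Bigr|\le C_*h\|\phi^*\|_\Gamma\qquad\forall\,\phi\in C^1(\R^3).
\]
The same definition applies to vector fields.

\begin{lemma}[Energy of a wire density]\label{lem:match}
If $m$ matches $q$ with constant $C_*$, then
\begin{align*}
\|\eta_a*(m\mu)-q\|_{-1}&\le(\delta+Ch)^{1/2}\|m\|_\Lambda+C\sqrt h\,(C_*+\|q\|_\Gamma),\\
\|\eta_a*(m\mu)-q\|_{-3}&\le Ch\,(\|m\|_\Lambda+C_*).
\end{align*}
\end{lemma}

\begin{proof}
Applied to $v\in C_c^\infty(\R^3)$, the distribution gives
\[
\int m(M_av-M_hv)\dd\mu+\Bigl(\int mM_hv\dd\mu-\int_\Gamma qM_hv\Bigr)+\int_\Gamma q(M_hv-v).
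\]
Lemma~\ref{lem:trace} bounds the first term. For the second, $(M_hv)^*(x)\le Ch^{-3/2}\|v\|_{H^1(B(x,Ch))}$, so $\|(M_hv)^*\|_\Gamma\le Ch^{-1/2}\|v\|_1$. For the third, use~\eqref{eq:stdtrace} and $\|M_hv-v\|_0\le h\|v\|_1$. The $H^{-3}$ bound follows from $|M_av-v|\le h\|\nabla v\|_{L^\infty}$, the matching property for $v$, and $\|v\|_{W^{1,\infty}}\le C\|v\|_3$.
\end{proof}

\begin{lemma}[Extension from the wires]\label{lem:ext}
Every $w\in H^1(W)$ has an extension $\mathcal Ew$ with
\[
\|\mathcal Ew\|_1\le C\bigl(h^{-1/2}\|M_aw\|_\Lambda+\|\nabla w\|_{L^2(W)}\bigr).
\]
\end{lemma}

\begin{proof}
After dilation by $1/a$, a patch~\eqref{eq:patch} has bounded diameter and is star-shaped with respect to a unit ball. It is therefore the image of a ball under a radial map of $\R^3$ with uniform bi-Lipschitz constant~\cite[Section~1.1.8]{Maz}. Its Poincar\'e and extension constants are thus uniform. For $z\in\Lambda\cap B(y,a)$ we have $B(z,a)\subset P_y$, and so
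\[
\|w\|_{L^2(P_y)}^2\le Ca^3|M_aw(z)|^2+Ca^2\|\nabla w\|_{L^2(P_y)}^2 .
\]
Average over these $z$, which form a set of length at least $a$. We obtain an extension $w_y$ of $w|_{P_y}$ with
\[
a^{-2}\|w_y\|_0^2+\|\nabla w_y\|_0^2\le C\int_{\Lambda\cap B(y,a)}|M_aw|^2\dd s+C\|\nabla w\|_{L^2(P_y)}^2 .
\]
Let $\{y_j\}$ be a maximal $a$-separated subset of $\Lambda$. Choose cut-offs $0\le\vartheta_j\le1$ supported in $B(y_j,3a)$, with $|\nabla\vartheta_j|\le C/a$ and $\sum_j\vartheta_j=1$ on $W$. The patches have bounded overlap, so $\mathcal Ew=\sum_j\vartheta_jw_{y_j}$ has the stated bound.
\end{proof}

\begin{lemma}[Logarithmic cut-off]\label{lem:cutoff}
Fix $\epsilon\in(0,1]$. Put $r=\dist(\cdot,\Lambda)$, $\ell=\ln(\epsilon h/a)$ and $u=\min\{1,\ell^{-1}\ln_+(\epsilon h/r)\}$. Then $u=1$ on $W$ and $\|u\|_\Gamma\to0$. If $B=B_n$ is smooth and $|B|+h|\nabla B|$ is bounded on $\{r\le\epsilon h\}$ uniformly in $n$, then
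\[
\delta\|uB\|_1^2\le\|B\|_\Lambda^2+o(1).
\]
\end{lemma}

\begin{proof}
For $t\le h$, the set $\{r<t\}$ is covered by $C/(ht)$ balls of radius $2t$. Its volume is at most $Ct^2/h$, and it meets $\Gamma$ in area at most $Ct/h$. Hence $\|u\|_0^2\le Ch\ell^{-2}$ and $\|u\|_\Gamma^2\le C\ell^{-2}$. Since $\ell\to\infty$ and $\delta/(h\ell)\to1/(2\pi)$, both $\delta\|uB\|_0^2$ and $\delta\|u\nabla B\|_0^2$ tend to zero.

It remains to integrate $|B|^2|\nabla u|^2=|B|^2(r\ell)^{-2}$ over $\{a<r<\epsilon h\}$. If $y\in\Lambda$ is nearest to $x$, then $|B(x)|^2\le|B(y)|^2+Cr/h$. In cylindrical coordinates, the points with $y$ interior to an edge $e$ contribute at most $2\pi\ell^{-1}\int_e|B|^2\dd s+Ch\ell^{-2}$. The points for which $y$ is a given vertex contribute at most $Ch\ell^{-2}$. The total is at most $2\pi(h\ell)^{-1}\|B\|_\Lambda^2+Ch^{-1}\ell^{-2}$.
\end{proof}

\subsection{Lifting charges to currents}

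Fix $\vartheta\in C_c^\infty(B(0,3))$ with $\vartheta\ge0$ and $\vartheta=1$ on $B(0,2)$. For $x\in\Gamma$ and $z\in\Lambda$ put
\[
\Theta(x,z)=\frac{\vartheta((x-z)/h)}{\int\vartheta((x-z')/h)\dd\mu(z')},\qquad Qf(x)=\int\Theta(x,z)f(z)\dd\mu(z).
\]
By~\eqref{eq:density}, $|\Theta|+h|\nabla_\Gamma\Theta|\le Ch^{-2}$. So $Q:L^2(\mu)\to L^2(\Gamma)$ is uniformly bounded, and $Q1=1$.

Let $f$ be continuous on $\Lambda$ and $C^1$ on the edges, and let $\osc(x)$ be its oscillation on $\Lambda\cap B(x,6h)$. The path condition in Assumption~\ref{ass:mesh} gives $\osc(x)^2\le C\int_{B(x,Ch)}|\partial_sf|^2\dd\mu$. We have $|\nabla_\Gamma Qf|\le Ch^{-1}\osc$ on $\Gamma$, and $|M_a(Qf\circ\Pi)-f|\le\osc$ on $\Lambda$. Integrating,
\begin{equation}\label{eq:Q}
\|\nabla_\Gamma Qf\|_\Gamma+h^{-1}\|M_a(Qf\circ\Pi)-f\|_\Lambda\le C\|\partial_sf\|_\Lambda .
\end{equation}

\begin{lemma}[Lifting]\label{lem:lift}
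Let $y_n\in H^{-1}_W$ satisfy $\pair{y_n}1=0$ and $y_n\rightharpoonup0$ in $H^{-1}$. Then there are $Y_n\in X_W$ with $\dv Y_n=y_n$ and $\|Y_n\|_{-1}\to0$.
\end{lemma}

\begin{proof}
Consider the subspace of all $A\in H^1(\R^3)^3$ such that $A=\nabla\varphi$ in $W$ for some $\varphi\in H^1(W)$. The number $-\pair{y_n}\varphi$ does not depend on how $\varphi$ is extended. It depends only on $A$, because $W$ is connected and $\pair{y_n}1=0$. We show that the norm of this functional tends to zero. A norm-preserving extension to $H^1(\R^3)^3$ is then the required $Y_n$. Indeed, it annihilates fields supported outside $\overline W$, and $\pair{Y_n}{\nabla\phi}=-\pair{y_n}\phi$ for every test function $\phi$.

Let $\|A_n\|_1\le1$ and $A_n=\nabla\varphi_n$ in $W$. Put $f_n=M_a\varphi_n$ on $\Lambda$ and $w_n=Qf_n$, and adjust the constant in $\varphi_n$ so that $\int_\Gamma w_n=0$. Since $\partial_sf_n=\tau\cdot M_aA_n$, Lemma~\ref{lem:trace} gives $\|\partial_sf_n\|_\Lambda\le C$. By~\eqref{eq:Q}, $w_n$ is bounded in $H^1(\Gamma)$, and $\varphi_n'=\varphi_n-w_n\circ\Pi$ satisfies $\|M_a\varphi_n'\|_\Lambda\le Ch$. Also $\|\nabla\varphi_n'\|_{L^2(W)}\le C\sqrt h$, by~\eqref{eq:stdtrace} and $W\subset\{|d|\le2h\}$. Lemma~\ref{lem:ext} now yields $\pair{y_n}{\varphi_n'}=O(\sqrt h)$.

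Every subsequence has a further one along which $w_n\to w$ in $L^2(\Gamma)$, with $w\in H^1(\Gamma)$. Then $\pair{y_n}{w\circ\Pi}\to0$ by weak convergence. Finally put $t_n=3h+\|w_n-w\|_\Gamma$. On $W$, the function $(w_n-w)\circ\Pi$ agrees with $\zeta(d/t_n)\,(w_n-w)\circ\Pi$. The squared $H^1$ norm of the latter is at most $C(t_n^{-1}\|w_n-w\|_\Gamma^2+t_n)\le Ct_n$. Hence $\pair{y_n}{\varphi_n}\to0$.
\end{proof}

\section{Effective coefficients of a wire mesh}\label{sec:coeff}

The coefficients $\sL$ and $\sP$ measure the energy needed to move a surface current and a surface charge onto the wires. We first do this crudely (Section~\ref{sec:interp}), then optimally (Section~\ref{sec:correctors}), and then compute the optimum for locally periodic meshes (Section~\ref{sec:periodic}).

\subsection{Interpolation of surface currents}\label{sec:interp}

The following construction is a variant of Whitney's forms~\cite{Wh}.

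\begin{lemma}[Interpolation]\label{lem:interp}
There are uniformly bounded linear maps $T_n:V\to X$ such that $J+\sqrt\delta\,T_nJ\in X_W$ and
\[
\|T_nJ\|_{-3}\le C\sqrt h\,\|J\|_V,\qquad\limsup_n\|T_nJ\|_{-1}\le C\|J\|_\Gamma .
\]
The same holds for scalars, with $V,X,X_W$ replaced by $L^2(\Gamma),H^{-1},H^{-1}_W$.
\end{lemma}

\begin{proof}
Let $Q^*$ be the adjoint of $Q$. Since $|Q\phi-\phi|\le3h\phi^*$, the density $Q^*q$ matches $q$ with constant $3\|q\|_\Gamma$. By Lemma~\ref{lem:match}, the map $q\mapsto\delta^{-1/2}(\eta_a*((Q^*q)\mu)-q)$ settles the scalar case.

Now let $J\in V$. For $x\in\Gamma$ choose measurably a nearest vertex $v(x)$. For $z\in\Lambda\cap B(x,3h)$, let $\mathfrak p(x,z)$ run along a fixed shortest path from $v(x)$ to the initial vertex of the edge of $z$, and then along that edge to $z$. Its length is at most $Ch$. Define a vector density $m$ by
\[
\int m\cdot A\dd\mu=\int_\Gamma\int J(x)\cdot\nabla_\Gamma\Theta(x,z)\Bigl(\int_{\mathfrak p(x,z)}A\cdot\mathrm dl\Bigr)\dd\mu(z)\dd S(x).
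\]
Then $|m(y)|\le Ch^{-2}\int_{\Gamma\cap B(y,Ch)}|J|$, so $\|m\|_\Lambda\le C\|J\|_\Gamma$. Because $\int\nabla_\Gamma\Theta\dd\mu(z)=0$, the right-hand side for $A=\nabla\phi$ equals $\int_\Gamma J\cdot\nabla_\Gamma Q\phi$. Hence
\[
\dv(m\mu)=(Q^*\dv_\Gamma J)\,\mu .
\]
For general $A$, the line integral equals $A(x)\cdot(z-v(x))+O(h^2A^*(x))$. Apply $Q$ to the coordinate functions and write $Qx_i=x_i+e_i$, where $|e_i|\le3h$. Then
\[
\int m\cdot A\dd\mu-\int_\Gamma J\cdot A=-\sum_{i=1}^3\int_\Gamma e_i\dv_\Gamma(A_iJ)+O(h)\int_\Gamma|J|A^* .
\]
So $m$ matches $J$ with constant $C\|J\|_V$. Put $T_nJ=\delta^{-1/2}(\eta_a*(m\mu)-J)$, and apply Lemma~\ref{lem:match} to $T_nJ$ and to its divergence.
\end{proof}

\subsection{Correctors and locality}\label{sec:correctors}

\begin{prop}[Effective coefficients]\label{prop:coeff}
Every thin sequence has a subsequence with the following properties. There are a measurable field $\sL$ of symmetric maps of the tangent planes of $\Gamma$ and a measurable function $\sP$, with $c\le\sL\le C$ and $c\le\sP\le C$, where $c,C$ depend only on $\Gamma$ and $\kappa$. There are uniformly bounded linear maps $Z_n:V\to X$ such that, for all $J,K\in V$:
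\begin{enumerate}
\item[(i)] $J+\sqrt\delta\,Z_nJ\in X_W$, and $Z_nJ\rightharpoonup0$ in $X$;
\item[(ii)] $(Z_nJ,Y_n)_{-1}\to0$ and $(\dv Z_nJ,\dv Y_n)_{-1}\to0$ whenever $Y_n\in X_W$ and $Y_n\rightharpoonup0$ in $X$;
\item[(iii)] $(Z_nJ,Z_nK)_{-1}\to\int_\Gamma\sL J\cdot K$ and $(\dv Z_nJ,\dv Z_nK)_{-1}\to\int_\Gamma\sP\dv_\Gamma J\dv_\Gamma K$.
\end{enumerate}
\end{prop}

We call such a subsequence \emph{convergent}. The properties pass to further subsequences. With
\begin{equation}\label{eq:beta}
\beta_k(J,K)=\int_\Gamma\sL J\cdot K-k^{-2}\,\sP\dv_\Gamma J\dv_\Gamma K,
\end{equation}
they imply by~\eqref{eq:principal} that, for $k_n\to k\neq0$ and $Y_n$ as in (ii),
\begin{equation}\label{eq:corr}
b_{k_n}(Z_nJ,Y_n)\to0,\qquad b_{k_n}(Z_nJ,Z_nK)\to\beta_k(J,K).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:coeff}]
We (I) construct $Z_n$ by minimization, (II) separate currents from charges, (III) show that the limit energies are local, and (IV) bound them from below.

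\emph{Step I.} For $t\in\mathbb N$, minimize $\|Z\|_X^2+t\|Z\|_{-3}^2$ over $Z\in T_nJ+X_W$. The minimizer $Z_{n,t}J$ is linear in $J$. By Lemma~\ref{lem:interp}, the minimum $m_{n,t}(J)$ is at most $C(1+th)\|J\|_V^2$. Pass to a subsequence along which $m_{n,t}(J)\to m_t(J)$ for all $t$ and all $J$ in a countable dense subset of $V$. As $t\to\infty$, $m_t(J)$ increases to a finite limit $m(J)$. By a diagonal argument, choose $t_n\to\infty$ with $t_nh\le1$ and $m_{n,t_n}(J)\to m(J)$ for all these $J$. Then $Z_n=Z_{n,t_n}$ is uniformly bounded and satisfies (i).

Let $Y_n$ be as in (ii), let $J$ be in the countable set, and let $\lambda\in\R$. By compactness $\|Z_nJ+\lambda Y_n\|_{-3}\to0$. Hence $\liminf\|Z_nJ+\lambda Y_n\|_X^2\ge m_t(J)$ for every $t$, and so
\[
\liminf\|Z_nJ+\lambda Y_n\|_X^2\ge m(J)\ge\limsup\|Z_nJ\|_X^2 .
\]
Expanding the square and letting $\lambda\to0$ from both sides gives $(Z_nJ,Y_n)_X\to0$. By density this holds for all $J\in V$.

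The same argument gives uniformly bounded linear maps $z_n:L^2(\Gamma)\to H^{-1}$ with $q+\sqrt\delta\,z_nq\in H^{-1}_W$ and $z_nq\rightharpoonup0$. They satisfy $(z_nq,y_n)_{-1}\to0$ for every weakly null sequence $y_n\in H^{-1}_W$.

\emph{Step II.} We claim that $(\dv Z_nJ,y_n)_{-1}\to0$ for every such $y_n$. By Lemma~\ref{lem:trace}, the unit charges $\eta_a*\mu/\mu(\Lambda)$ are bounded in $H^{-1}_W$. As $\pair{y_n}1\to0$, we may subtract small multiples of them and assume $\pair{y_n}1=0$. The claim now follows from Step~I, applied to the currents $Y_n$ of Lemma~\ref{lem:lift}. Together with Step~I it proves (ii). Taking $y_n=\dv Z_nJ-z_n\dv_\Gamma J$, we also find
\begin{equation}\label{eq:divcorr}
\|\dv Z_nJ-z_n\dv_\Gamma J\|_{-1}\to0 .
\end{equation}

\emph{Step III.} Along a further subsequence, the limits $\mathcal L(J,K)=\lim(Z_nJ,Z_nK)_{-1}$ and $\mathcal P(q,q')=\lim(z_nq,z_nq')_{-1}$ exist for all arguments. Property (ii), applied to $Z_n'-Z_nJ$, gives the minimum principle
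\begin{equation}\label{eq:thomson}
\mathcal L(J,J)\le\liminf\|Z_n'\|_{-1}^2\quad\text{if }J+\sqrt\delta\,Z_n'\in X_W\text{ and }Z_n'\rightharpoonup0\text{ in }X,
\end{equation}
and the analogous statement holds for $\mathcal P$. With $Z_n'=T_nJ$ we get $\mathcal L(J,J)\le C\|J\|_\Gamma^2$. So $\mathcal L(J,K)=\int_\Gamma\sL J\cdot K$ for a bounded symmetric operator $\sL$ on tangential $L^2$ fields.

Let $\phi\in C_c^\infty(\R^3)$. The currents $Z_n(\phi J)-\phi Z_nJ$ lie in $X_W$ and are weakly null. The commutator of $\phi$ with $(1-\Delta)^{-1}$ is compact from $H^{-1}$ to $H^1$. Hence, by (ii),
\[
\mathcal L(\phi J,K)=\lim(\phi Z_nJ,Z_nK)_{-1}=\lim(Z_nJ,\phi Z_nK)_{-1}=\mathcal L(J,\phi K).
\]
Thus $\sL$ commutes with smooth multipliers. For smooth $J=\sum_iJ_i\nabla_\Gamma x_i$ we get $\sL J=\sum_iJ_i\,\sL\nabla_\Gamma x_i$. So $\sL$ is multiplication by a matrix field, which is bounded and symmetric because the operator is. In the same way $\mathcal P(q,q')=\int_\Gamma\sP qq'$ with $\sP\le C$. Together with~\eqref{eq:divcorr} this proves (iii).

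\emph{Step IV.} Let $v$ and $\xi$ be a scalar and a vector test function on $\R^3$. Let $\chi=\chi_n$ be continuous on $\Lambda$ and affine on the edges, with $|\chi|\le Ch$. We claim that
\begin{equation}\label{eq:dirichlet}
\int_\Gamma qv\le\mathcal P(q,q)^{1/2}\liminf\|v\|_\Lambda,\qquad
\int_\Gamma J\cdot\xi\le\mathcal L(J,J)^{1/2}\liminf\|\xi\cdot\tau+\partial_s\chi\|_\Lambda .
\end{equation}
Take $u$ from Lemma~\ref{lem:cutoff}. Since $v-uv$ vanishes on $W$, it is annihilated by $q+\sqrt\delta\,z_nq$. So $\pair{z_nq}{\sqrt\delta\,uv}\to\int_\Gamma qv$, and Lemma~\ref{lem:cutoff} gives the first inequality.

For the second, take $\psi$ from Lemma~\ref{lem:potential} and put $B=\xi-\nabla\psi$. On $W$ we have $\xi-uB=\nabla(u\psi)$. Lemma~\ref{lem:cutoff}, applied to $\psi/h$, shows that $\|u\psi\|_1^2\le Ch^2/\delta\to0$. Therefore
\[
\pair{J+\sqrt\delta\,Z_nJ}{\xi-uB}=-\pair{\dv(J+\sqrt\delta\,Z_nJ)}{u\psi}\to0,
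\]
that is, $\pair{Z_nJ}{\sqrt\delta\,uB}\to\int_\Gamma J\cdot\xi$. Now apply Lemmas~\ref{lem:cutoff} and~\ref{lem:potential}, and let $\epsilon\to0$.

By~\eqref{eq:density}, $\limsup\|v\|_\Lambda\le C\|v\|_\Gamma$. Take $q$ and $J$ smooth in~\eqref{eq:dirichlet}, with $v=q$ and $\xi=J$ on $\Gamma$, and $\chi=0$. This gives $\sP\ge c$ and $\sL\ge c$.
\end{proof}

\subsection{Locally periodic meshes}\label{sec:periodic}

Consider a connected graph with vertices in $\R^2$ that is invariant under $\Z^2$ and has finitely many vertices and edges per cell. Let $e=(y_e,y_e')$ run through representatives of its edges, and let $\Phi:O\to\Gamma$ be a smooth chart. We call the meshes \emph{periodic on $\Phi(O)$} if every compact subset of $\Phi(O)$ has a neighbourhood in $\R^3$ in which, for large $n$, the edges of $\Lambda$ are the chords from $\Phi(h(j+y_e))$ to $\Phi(h(j+y_e'))$, $j\in\Z^2$.

At the point $\Phi(t)$, put $p_e=D\Phi(t)(y_e'-y_e)$ and $S=|\partial_1\Phi\times\partial_2\Phi|$. Define the length density $\rho$ and the conductivity $\sigma$ by
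\begin{equation}\label{eq:cell}
\rho=\frac1S\sum_e|p_e|,\qquad
\xi\cdot\sigma\xi=\min_\chi\frac1S\sum_e\frac{(\xi\cdot p_e+\chi(y_e')-\chi(y_e))^2}{|p_e|}.
\end{equation}
Here $\xi$ is a tangent vector and $\chi$ ranges over periodic functions on the vertices. As the graph is connected, $\sigma$ is positive definite and the minimizer is unique up to a constant.

\begin{prop}[Cell formulas]\label{prop:periodic}
If the meshes of a convergent sequence are periodic on $\Phi(O)$, then $\sL=\sigma^{-1}$ and $\sP=\rho^{-1}$ almost everywhere in $\Phi(O)$.
\end{prop}

If such charts cover $\Gamma$ up to a null set, as they do for a subdivided triangulation, then the coefficients do not depend on the subsequence. The limits in Section~\ref{sec:shielding} then hold along the whole sequence.

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
We use the following Riemann sum estimate. If $f\in C_c^\infty(O)$ and $|x_j-\Phi(hj)|\le Ch$, then
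\begin{equation}\label{eq:riemann}
\Bigl|h^2\sum_jf(hj)\phi(x_j)-\int_Of\,\phi\circ\Phi\dd t\Bigr|\le Ch\|\phi^*\|_\Gamma .
\end{equation}
Let $v$ and $\xi$ be test functions supported in a neighbourhood as in the definition, with $\xi$ tangential on $\Gamma$. Put $q=\rho v$ and $J=\sigma\xi$. It suffices to show that $\mathcal P(q,q)=\int_\Gamma\rho v^2$ and $\mathcal L(J,J)=\int_\Gamma\xi\cdot\sigma\xi$.

By~\eqref{eq:riemann}, $v|_\Lambda$ matches $q$ with a bounded constant, and $\|v\|_\Lambda^2\to\int_\Gamma\rho v^2$. The first identity follows from~\eqref{eq:dirichlet}, Lemma~\ref{lem:match} and the scalar form of~\eqref{eq:thomson}.

Let $\chi(\cdot;t)$ be the mean-zero minimizer in~\eqref{eq:cell} for $\xi(\Phi(t))$, and put
\[
I_e(t)=\bigl(\xi\cdot p_e+\chi(y_e';t)-\chi(y_e;t)\bigr)/|p_e| .
\]
These functions are smooth and compactly supported in $t$. The Euler--Lagrange equations say that, for fixed $t$, the periodic currents $I_e(t)$ obey Kirchhoff's law at every vertex. Moreover
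\[
\sum_eI_ep_e=S\,J,\qquad\sum_eI_e^2|p_e|=S\,\xi\cdot\sigma\xi .
\]
Give the vertex $\Phi(hy)$ the value $h\chi(y;hy)$, and interpolate affinely to obtain $\chi_n$. On the chord $(e,j)$ we have $\xi\cdot\tau+\partial_s\chi_n=I_e(hj)+O(h)$. So~\eqref{eq:dirichlet} gives $\mathcal L(J,J)\ge\int_\Gamma\xi\cdot\sigma\xi$.

For the converse, put $m=I_e(hj)\tau$ on that chord. By~\eqref{eq:riemann}, $m$ matches $J$ with a bounded constant, and $\|m\|_\Lambda^2\to\int_\Gamma\xi\cdot\sigma\xi$. The divergence of $m\mu$ consists of point charges at the vertices. Let $y$ run through representatives of the vertices. By Kirchhoff's law and Taylor's formula, the charge at $\Phi(h(j+y))$ is $h^2f_y(hj)+O(h^3)$ for some $f_y\in C_c^\infty(O)$.

We spread each point charge $q_0$ uniformly over one incident edge, of length $l$ say. To do so, add the line current $-q_0(1-s/l)$, with $s$ measured and the edge directed away from the vertex. This changes $m$ by $O(h)$, which preserves the two properties above. Now $\dv(m\mu)=m'\mu$, where $m'$ is bounded and matches $S^{-1}\sum_yf_y$ with a bounded constant. Since $m\mu\to J$ as distributions, the latter function is $\dv_\Gamma J$. By Lemma~\ref{lem:match}, $Z_n'=\delta^{-1/2}(\eta_a*(m\mu)-J)$ is allowed in~\eqref{eq:thomson}, and $\limsup\|Z_n'\|_{-1}^2\le\int_\Gamma\xi\cdot\sigma\xi$.
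\end{proof}

\begin{example}[Regular patterns]
At a point where the cells are squares, equilateral triangles or regular hexagons, the unit tangents at each vertex sum to zero. Then $\chi=0$ is the minimizer, and $\sigma=\rho/2$. For squares of side $h$ this gives Kontorovich's values $\sL=1$ and $\sP=1/2$.

These patterns are optimal for a given amount of wire. Indeed, consider any convergent sequence for which $\mu$ converges weakly to a density $\rho$ on $\Gamma$. The inequalities~\eqref{eq:dirichlet} extend to tangential $J\in L^2$. Take $q=v/\sP$. Next take $\chi=0$, $\xi=v\nabla x_i$ and $J=\sL^{-1}\xi_T$, and sum over $i$. This gives $\sP^{-1}\le\rho$ and $\tr\sL^{-1}\le\rho$ almost everywhere.
\end{example}

\section{Analysis of the shielding}\label{sec:shielding}

We now compare the cage with the solid shell. The comparison is made by duality, and we first prove the stability estimate that it requires. Except in Proposition~\ref{prop:law}, we work along a convergent thin sequence. We extend $Z_n$ and $\beta_k$ to $V\oplus N$ by ignoring the component in $N$. For a smooth field $F$ we consider
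\begin{equation}\label{eq:aug}
J_n\in X_W\oplus N,\qquad b_k(J_n,Y)=-\pair YF\quad\forall\,Y\in X_W\oplus N .
\end{equation}
For $N=\{0\}$ and $F=E^i$ this is the cage problem.

\subsection{Uniform stability of the cage problem}

\begin{lemma}[Weak limits]\label{lem:limit}
Let $k_n\to k\ne0$ and $Y_n\in X_W\oplus N$, with $Y_n\rightharpoonup Y$ in $X$. For $K\in V\oplus N$ put $K_n=K+\sqrt\delta\,Z_nK$. If $\delta_0=0$, then $b_{k_n}(Y_n,K_n)\to b_k(Y,K)$. If $\delta_0>0$ and $N=\{0\}$, then $Y\in V$ and
\[
b_{k_n}(Y_n,K_n)\to b_k(Y,K)+\delta_0\beta_k(Y,K).
\]
\end{lemma}

\begin{proof}
If $\delta_0=0$, then $K_n\to K$ in $X$. Let $\delta_0>0$, and let $y_n\rightharpoonup y$ be a component of $Y_n$ or its divergence. For a test function $v$ we have $\pair{y_n}v=\pair{y_n}{uv}$. Lemma~\ref{lem:cutoff} gives $|\pair yv|\le C\delta_0^{-1/2}\|v\|_\Gamma$, so $y\in L^2(\Gamma)$. Testing $\dv Y$ with functions of the form $v\,d$ shows that $Y\cdot\nu=0$. Thus $Y\in V$. The currents $Y_n-Y-\sqrt\delta\,Z_nY$ lie in $X_W$ and are weakly null, so the limit follows from~\eqref{eq:corr}.
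\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $(k,N)$ be admissible, with $N=\{0\}$ if $\delta_0>0$. There are $c>0$ and a complex disc centred at $k$ such that, for all $k'$ in this disc and all large $n$,
\[
\sup_{0\ne Y\in X_W\oplus N}\frac{|b_{k'}(J,Y)|}{\|Y\|_X}\ge c\|J\|_X\qquad\forall\,J\in X_W\oplus N .
\]
Since $b_{k'}$ is symmetric, \eqref{eq:aug} is then uniquely solvable at $k'$, with a uniform bound.
\end{lemma}

\begin{proof}
Otherwise there are, along a subsequence, $k_n\to k$ and currents $J_n\rightharpoonup J$ of norm one for which the supremum tends to zero. If $\delta_0=0$, then $J=0$ by Lemma~\ref{lem:limit} and Lemma~\ref{lem:shell}(ii). If $\delta_0>0$, then $J\in V$ and
\begin{equation}\label{eq:homog}
b_k(J,K)+\delta_0\beta_k(J,K)=0\qquad\forall\,K\in V .
\end{equation}
Take $K=\bar J$. As $\beta_k(J,\bar J)$ is real, \eqref{eq:optical} and Rellich's lemma give $\G_kJ=0$ in $D_+$. The tangential trace of $\G_kJ$ then vanishes, and again $J=0$ by Lemma~\ref{lem:shell}(ii).

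So the component of $J_n$ in $N$ tends to zero, and we may discard it. Lemma~\ref{lem:lift} provides $Y_n\in X_W$ with $\dv Y_n=\dv J_n$ and $\|Y_n\|_{-1}\to0$. By~\eqref{eq:principal},
\[
b_{k_n}(J_n,\bar J_n-2\bar Y_n)=\|J_n\|_{-1}^2+k^{-2}\|\dv J_n\|_{-1}^2+o(1).
\]
The left-hand side tends to zero, which contradicts $\|J_n\|_X\to1$.
\end{proof}

\subsection{The field that enters the cage}

\begin{lemma}[Duality formula]\label{lem:dual}
Let $\delta_0=0$ and let $(k,N)$ be admissible. Let $k_n\to k$ be real, and let $F_n\to F$ and $F_n'\to F'$ in $C^\infty$. If $J_n$ solves~\eqref{eq:aug} with data $(k_n,F_n)$, then
\[
\delta^{-1}\pair{J_n-J^0(k_n,F_n)}{F_n'}\to\beta_k\bigl(J^0(k,F),J^0(k,F')\bigr).
\]
\end{lemma}

\begin{proof}
Write $b=b_{k_n}$. Let $J_n^0,E_n^0$ be the shell current and field for $F_n$. Let $K_n^0,E_n'$ be those for $F_n'$; they solve the dual problem. Put $R_n=\delta^{-1/2}(J_n-J_n^0)$. We (I) identify $R_n$ up to a weakly null wire current, and (II) insert the dual solution.

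\emph{Step I.} By~\eqref{eq:aug},
\begin{equation}\label{eq:galerkin}
\sqrt\delta\,b(R_n,Y)=-\pair Y{E_n^0}\qquad\forall\,Y\in X_W\oplus N .
\end{equation}
Lemma~\ref{lem:shell}(iii) gives $|b(R_n,Y)|\le C\sqrt{h/\delta}\,\|Y\|_X$. The current $Y_n=R_n-Z_nJ_n^0$ lies in $X_W\oplus N$, so it is bounded by Lemma~\ref{lem:stab}. The sequences $Y_n$ and $R_n$ have the same weak limit points. Let $R$ be one of them. Testing~\eqref{eq:galerkin} with $K+\sqrt\delta\,Z_nK$ shows that $b_k(R,K)=0$ for all $K\in V\oplus N$. By Lemma~\ref{lem:shell}(ii), $R=0$. Thus $Y_n\rightharpoonup0$, and its component in $N$ tends to zero in norm.

\emph{Step II.} Since $F_n'=E_n'-\G_{k_n}K_n^0$,
\[
\pair{J_n-J_n^0}{F_n'}=\sqrt\delta\,\pair{R_n}{E_n'}-\sqrt\delta\,b(R_n,K_n^0).
\]
Use~\eqref{eq:galerkin} with $Y=K_n^0+\sqrt\delta\,Z_nK_n^0$, and recall that $\pair{K_n^0}{E_n^0}=0$. We obtain the identity
\[
\pair{J_n-J_n^0}{F_n'}=\delta\,b(Z_nJ_n^0+Y_n,Z_nK_n^0)+\sqrt\delta\,\pair{R_n}{E_n'}+\sqrt\delta\,\pair{Z_nK_n^0}{E_n^0}.
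\]
By Lemma~\ref{lem:shell}(iii), the last two terms are $O(\sqrt{h\delta})=o(\delta)$. The currents $J_n^0$ and $K_n^0$ converge in $V\oplus N$, so~\eqref{eq:corr} gives the limit of the first term.
\end{proof}

Let $k$ be nonresonant. For $x\notin\Gamma$ and $p\in\R^3$, let $F_{x,p}$ be a smooth field that agrees near $\Gamma$ with the dipole field $(1+k^{-2}\nabla\dv)(G_k(\cdot-x)p)$. Put $K_{x,p}=J^0(k,F_{x,p})$. We also need the surface eigenvalue problem
\begin{equation}\label{eq:surface}
-\sP\dv_\Gamma(\sL^{-1}\nabla_\Gamma w)=k^2w,\qquad w\in H^1(\Gamma).
\end{equation}
It is uniformly elliptic, so its eigenvalues are discrete and have finite multiplicity.

\begin{prop}[Leading term of the interior field]\label{prop:leak}
Let $\delta_0=0$ and let $k$ be nonresonant. For large $n$ the cage problem has a unique solution $E_n$. Let $J^0$ and $E^0$ be the shell current and field for the same incident field. Then
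\begin{equation}\label{eq:expansion}
E_n=E^0+\delta E^1+o(\delta),\qquad p\cdot E^1(x)=\beta_k(J^0,K_{x,p}),
\end{equation}
locally uniformly in $\R^3\setminus\Gamma$, and uniformly over compact sets of incident fields in $C^\infty$. In $D$ we have $E^0=0$.

The field $E^1$ vanishes on a ball in $D$ only if $\beta_k(J^0,\cdot)=0$. The restrictions $E^i|_D$ for which this happens form a finite-dimensional space, which is trivial unless $k^2$ is an eigenvalue of~\eqref{eq:surface}.
\end{prop}

To interpret~\eqref{eq:expansion}, note that a field $U=\G_kY$ with $Y\in V$ has the Green representation $p\cdot U(x)=-\int_\Gamma K_{x,p}\cdot U_T$. So $E^1$ is the solution, in the sense of transposition, of the Maxwell problem on each side of $\Gamma$ with
\[
E^1_T=-\sL J^0-k^{-2}\nabla_\Gamma(\sP\dv_\Gamma J^0).
\]

\begin{proof}[Proof of Proposition~\ref{prop:leak}]
Solvability is Lemma~\ref{lem:stab}. We have $p\cdot(E_n-E^0)(x)=\pair{J_n-J^0}{F_{x,p}}$. Apply Lemma~\ref{lem:dual} along convergent sequences of points and of incident fields. This gives~\eqref{eq:expansion} with the stated uniformity.

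As a locally uniform limit of solutions, $E^1$ solves the Maxwell system in $D$ and is analytic there. Suppose that it vanishes on a ball, and hence in all of $D$. Lemma~\ref{lem:dual} with $F'=\G_kf$ gives $\beta_k(J^0,J^0(k,\G_kf))=0$ for every $f\in C_c^\infty(D)^3$. By Lemma~\ref{lem:dense}, $\beta_k(J^0,\cdot)=0$ on $V$.

If $\beta_k(J,\cdot)=0$, then $w=\sP\dv_\Gamma J$ satisfies $\nabla_\Gamma w=-k^2\sL J$. So $w$ solves~\eqref{eq:surface} and determines $J$. Finally, $J^0$ determines $E^i|_D$, because $E^i=-\G_kJ^0$ in $D$.
\end{proof}

The next statement involves no sequences and no effective coefficients.

\begin{prop}[Shielding law]\label{prop:law}
Let $k$ be nonresonant and let $B\Subset D$ be a ball. There are $c,C,\epsilon_0>0$, depending only on $\Gamma,\kappa,k,B$, with the following property. If a cage satisfies Assumption~\ref{ass:mesh}, $a\le\epsilon_0h$ and $\delta\le\epsilon_0$, then its scattering problem is uniquely solvable and
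\[
c\,h\ln\frac ha\le\sup_{E^i}\|E\|_{L^\infty(B)}\le C\,h\ln\frac ha ,
\]
where the supremum is over all unit plane waves.
\end{prop}

\begin{proof}
Suppose not. Then there is a thin sequence with $\delta_0=0$ along which either unique solvability fails, or $\delta^{-1}\sup_{E^i}\|E_n\|_{L^\infty(B)}$ tends to $0$ or to $\infty$. Pass to a convergent subsequence. The unit plane waves form a compact set. By Proposition~\ref{prop:leak}, the problems are uniquely solvable and the quotient tends to the finite number $\sup_{E^i}\|E^1\|_{L^\infty(B)}$. This number is positive, because the plane waves span an infinite-dimensional space of fields on $D$.
\end{proof}

\begin{remark}
By the bounds on $\sL$ and $\sP$ and the min-max principle, the nonzero eigenvalues of~\eqref{eq:surface} exceed some $k_*^2>0$ that depends only on $\Gamma$ and $\kappa$. For nonresonant $k<k_*$, the same proof therefore gives the two-sided bound for each individual incident field with $E^i|_D\ne0$.
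\end{remark}

\subsection{Exponentially thin wires}

\begin{prop}[Kontorovich transmission problem]\label{prop:critical}
Let $\delta_0>0$ and let $k$ be nonresonant. There is a unique $J\in V$ such that $E=E^i+\G_kJ$ satisfies
\begin{equation}\label{eq:critical}
\pair KE=-\delta_0\beta_k(J,K)\qquad\forall\,K\in V,
\end{equation}
which is the weak form of~\eqref{eq:kont} with $\delta=\delta_0$. For large $n$ the cage problem has a unique solution $E_n$. It converges to $E$ weakly in $H_{\rm loc}(\curl;\R^3)$ and locally uniformly in $\R^3\setminus\Gamma$.
\end{prop}

\begin{proof}
The currents $J_n$ exist and are bounded by Lemma~\ref{lem:stab}. By Lemma~\ref{lem:limit}, every weak limit point solves~\eqref{eq:critical}. Uniqueness was shown after~\eqref{eq:homog}. Hence $J_n\rightharpoonup J$ in $X$, and both convergence statements follow.
\end{proof}

\subsection{Resonances of the cage}

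Let $k_0^2>0$ be a simple eigenvalue of the cavity. Let $U_0$ be a real eigenfield with $\|U_0\|_{L^2(D)}=1$, extended by zero, and put $K_0=-\nu\times\curl U_0$. Then $U_0=\G_{k_0}K_0$. Let $J_{\theta,p}$ be the current that the plane wave $pe^{ik_0\theta\cdot x}$ induces on the solid conductor $D$. With an orthonormal basis $p_1,p_2$ of $\theta^\perp$, define
\[
\gamma=\frac{k_0}{16\pi^2}\int_{S^2}\sum_{i=1}^2|\beta_{k_0}(K_0,J_{\theta,p_i})|^2\dd\theta .
\]

\begin{prop}[Shift, width and amplification]\label{prop:res}
Let $\delta_0=0$. There is a disc centred at $k_0$ that contains exactly one resonance $k_n^*$ for large $n$, and
\[
\re\,(k_n^*)^2=k_0^2-\delta\beta_{k_0}(K_0,K_0)+o(\delta),\qquad\im\,(k_n^*)^2=-\gamma\delta^2+o(\delta^2).
\]
We have $\gamma>0$ unless $k_0^2$ is also an eigenvalue of~\eqref{eq:surface}. Suppose that $\gamma>0$, and let $k_n\to k_0$ be real. Then the field produced by $pe^{ik_n\theta\cdot x}$ satisfies, locally uniformly in $D$,
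\begin{equation}\label{eq:bw}
E_n=\frac{\delta}{(k_n^*)^2-k_n^2}\Bigl(\beta_{k_0}(K_0,J_{\theta,p})\,U_0+o(1)\Bigr).
\end{equation}
\end{prop}

At $k_n^2=\re\,(k_n^*)^2$, the amplitude of $U_0$ in~\eqref{eq:bw} is $(|\beta_{k_0}(K_0,J_{\theta,p})|+o(1))/(\gamma\delta)$. This has order $1/\delta$ for some plane wave. It is the Maxwell counterpart of the amplification predicted in~\cite{HH}.

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Write $\beta=\beta_{k_0}$. Choose a real $g\in C_c^\infty(D)^3$ with $\int g\cdot U_0=1$, and put $N=\C g$. If $U\in H_0(\curl;D)$ and $(\curl\curl-k_0^2)U=\alpha g$, testing with $U_0$ gives $\alpha=0$. So $U$ is a multiple of $U_0$, and $(k_0,N)$ is admissible.

\emph{Step I: the shift.} Put $F_g=-g/\|g\|_0^2$. For $k$ in the disc of Lemma~\ref{lem:stab}, let $J_n(k)$ solve~\eqref{eq:aug} with $F=F_g$. The field $U_n=\G_kJ_n$ vanishes on $W$ and satisfies $\int g\cdot U_n=1$. The component of $J_n$ in $N$ is $\alpha_n(k)g$, where $\alpha_n=-\pair{J_n}{F_g}$ is holomorphic and uniformly bounded.

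The resonances in the disc are the zeros of $\alpha_n$. Indeed, a zero gives a resonant current $J_n$. Conversely, if $J\ne0$ is a resonant current, uniqueness in~\eqref{eq:aug} gives $J=(\int g\cdot\G_kJ)\,J_n$, so $\alpha_n(k)=0$.

For real $k$ near $k_0$, let $U^k=\G_kJ^0(k,F_g)$. This field vanishes in $D_+$ and solves $(\curl\curl-k^2)U^k=\alpha(k)g$ in $D$. At $k_0$ we have $J^0(k_0,F_g)=K_0$ and $U^{k_0}=U_0$. Testing with $U_0$ gives
\[
\alpha(k)=(k_0^2-k^2)\int_DU^k\cdot U_0 .
\]
By Lemma~\ref{lem:dual}, $\alpha_n(k)\to\alpha(k)$ for each such $k$. By Vitali's theorem, $\alpha_n$ converges locally uniformly in the disc. The limit has a simple zero at $k_0$. By Hurwitz's theorem, in a smaller disc $\alpha_n$ has exactly one zero $k_n^*$, and $k_n^*\to k_0$. Dividing out this zero and using the maximum principle, we get
\begin{equation}\label{eq:factor}
\alpha_n(k_n)=\bigl((k_n^*)^2-k_n^2\bigr)(1+o(1))\qquad\text{whenever }k_n\to k_0 .
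\end{equation}
Lemma~\ref{lem:dual} also gives $\alpha_n(k_0)=-\delta\beta(K_0,K_0)+o(\delta)$, and the formula for the real part follows.

\emph{Step II: the width.} Let $k_n\to k_0$ be real. The far field of $U^{k_n}$ is zero. So~\eqref{eq:optical} and Lemma~\ref{lem:dual} show that
\[
4\pi\delta^{-1}p\cdot U_n^\infty(\theta)\to\beta(K_0,J_{-\theta,p}),
\]
uniformly in $\theta$ and $p$. Since $b_{k_n}(J_n,\bar J_n)=\overline{\alpha_n(k_n)}$, the second identity in~\eqref{eq:optical} yields $\im\alpha_n(k_n)=-\gamma\delta^2+o(\delta^2)$. Taking $k_n^2=\re\,(k_n^*)^2$ in~\eqref{eq:factor} gives the formula for the imaginary part.

By Lemma~\ref{lem:dual} with dipole fields, $\delta^{-1}U_n$ at $k=k_0$ converges locally uniformly in $D_+$. The limit is radiating, and the far fields converge, by the Stratton--Chu formula on a large sphere. If $\gamma=0$, the limit vanishes by Rellich's lemma. Then $\beta(K_0,J^0(k_0,\G_{k_0}f))=0$ for all $f\in C_c^\infty(D_+)^3$, and $\beta(K_0,\cdot)=0$ by Lemma~\ref{lem:dense}. As $K_0\ne0$, the last part of the proof of Proposition~\ref{prop:leak} shows that $k_0^2$ is an eigenvalue of~\eqref{eq:surface}.

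\emph{Step III: the interior field.} Let $J_n'$ solve~\eqref{eq:aug} at $k_n$ with $F=E^i=pe^{ik_n\theta\cdot x}$, and let $\alpha_n'g$ be its component in $N$. The corresponding shell current has no such component, and its total field vanishes in $D$. Lemma~\ref{lem:dual} with $F'=F_g$ gives $\alpha_n'=-\delta\beta(J_{\theta,p},K_0)+o(\delta)$.

Next apply that lemma with dipole fields $F_{x,p}$, $x\in D$, cut off so as to vanish on the support of $g$. Together with the bounds on $\alpha_n'$ and $\alpha_n-\alpha$, this shows that $E^i+\G_{k_n}J_n'=O(\delta)$ and $U_n\to U_0$ locally uniformly in $D$. The current $J_n'-(\alpha_n'/\alpha_n)J_n$ lies in $X_W$ and solves~\eqref{eq:efie}. Hence
\[
E_n=-\frac{\alpha_n'}{\alpha_n(k_n)}\,(U_0+o(1))+O(\delta).
\]
Now~\eqref{eq:bw} follows from~\eqref{eq:factor}, since $(k_n^*)^2-k_n^2\to0$.
\end{proof}

\section{Conclusions and outlook}\label{sec:conclusion}

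For thin wires, the single length $\delta=\frac h{2\pi}\ln\frac ha$ governs a three-dimensional Faraday cage. It is the order of the interior field away from the cavity eigenfrequencies, and it controls the shift, width and height of the resonances. The pattern of the mesh enters only through the local coefficients $\sL$ and $\sP$.

The remainders are obtained by compactness and come without a rate. In particular we do not determine the constant inside the logarithm, which contributes at order $h$. We have not treated multiple cavity eigenvalues, wires of finite conductivity, or the leading term for a fixed ratio $a/h$. The connectivity in Assumption~\ref{ass:mesh} excludes the parallel wires of~\cite{SW26}.

\appendix
\section{Technical lemmas}

\subsection{A potential on the wires}

\begin{lemma}\label{lem:potential}
Let $\xi\in C_c^\infty(\R^3)^3$. Let $\chi$ be continuous on $\Lambda$ and affine on the edges, with $|\chi|\le Ch$, and let $0<\epsilon<\kappa/4$. There is a smooth $\psi$ such that $|\psi|\le Ch$, $|\nabla\psi|\le C$ and $|\nabla^2\psi|\le C/(\epsilon h)$ within distance $\epsilon h$ of $\Lambda$, and
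\[
\|\xi-\nabla\psi\|_\Lambda^2\le\|\xi\cdot\tau+\partial_s\chi\|_\Lambda^2+C(\epsilon+h).
\]
The constants do not depend on $\epsilon$.
\end{lemma}

\begin{proof}
For an edge $e$ with midpoint $x_e$, put $\omega_e=\xi(x_e)\cdot\tau+\partial_s\chi$. These numbers are bounded. Let $\psi_e$ be the affine function on $\R^3$ that has gradient $\xi(x_e)-\omega_e\tau$ and equals $-\chi$ on $e$. Choose a smooth partition of unity $\{\vartheta_e\}$ on the $\epsilon h$-neighbourhood of $\Lambda$, with $\vartheta_e$ supported within distance $2\epsilon h$ of $e$ and $|\nabla^j\vartheta_e|\le C(\epsilon h)^{-j}$ for $j\le2$. Put $\psi=\sum_e\vartheta_e\psi_e$.

Suppose that $x$ lies in the supports of $\vartheta_e$ and $\vartheta_{e'}$, with $e\ne e'$. Then these edges share a vertex $v$, and $|x-v|\le C\epsilon h$ by~\eqref{eq:angle}. Since $\psi_e(v)=\psi_{e'}(v)$, we have $|\psi_e(x)-\psi_{e'}(x)|\le C\epsilon h$. Writing $\psi=\psi_e+\sum_{e'}\vartheta_{e'}(\psi_{e'}-\psi_e)$ gives the three pointwise bounds. On $e$ we have $\xi-\nabla\psi=\omega_e\tau+O(h)$, except within distance $C\epsilon h$ of the endpoints. The exceptional parts have total $\mu$-measure at most $C\epsilon$.
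\end{proof}

\subsection{Density of induced currents}

\begin{lemma}\label{lem:dense}
Let $(k,N)$ be admissible. Let $\Omega=D_+$, or let $\Omega=D$ and $N=\{0\}$. Then the currents $J^0(k,\G_kf)$ with $f\in C_c^\infty(\Omega)^3$ form a dense subspace of $V$.
\end{lemma}

\begin{proof}
Let $\nu'$ be the unit normal pointing into $\Omega$. Consider $f$ that is smooth on $\overline\Omega$, is supported in a fixed large ball, and satisfies $\nu'\cdot f=0$ on $\Gamma$. Let $U_f$ solve $(\curl\curl-k^2)U_f=f$ in $\Omega$ with zero tangential trace, and be radiating if $\Omega=D_+$. Put $K_f=\nu'\times\curl U_f$. If $f$ has compact support in $\Omega$, extending $U_f$ by zero shows that $K_f=J^0(k,\G_kf)$. In general,
\[
\dv_\Gamma K_f=-\nu'\cdot\curl\curl U_f=-k^2\,\nu'\cdot U_f .
\]

On a smooth bounded domain, the $H^1$ norm of a field with zero tangential or zero normal trace is controlled by the $L^2$ norms of the field, its curl and its divergence~\cite{ABDG}. Apply this, after a cut-off, to $U_f$ and to $\curl U_f$, using $\dv U_f=-k^{-2}\dv f$. We get $\|K_f\|_V\le C\|f\|_{H(\dv;\Omega)}$. Test fields are dense in $H_0(\dv)$, so every such $K_f$ lies in the closure of the currents in the statement.

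Now let $K\in V$ be smooth. Choose a smooth $U$ on $\overline\Omega$, supported near $\Gamma$, such that close to $\Gamma$
\[
U=-|d|\,K\circ\Pi-k^{-2}\nabla\bigl(|d|\,(\dv_\Gamma K)\circ\Pi\bigr).
\]
On $\Gamma$ we have $U_T=0$, $\nu'\times\curl U=K$ and $k^2\nu'\cdot U=-\dv_\Gamma K=\nu'\cdot\curl\curl U$. Hence $f=(\curl\curl-k^2)U$ has zero normal trace, and $K=K_f$.
\end{proof}

\end{document}
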